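\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{reA}{Theorem~\ref{thm:twelfth} (restated)}
\newtheorem*{reB}{Theorem~\ref{thm:fraction} (restated)}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\one}{\mathbf{1}}

\title{A deterministic $11/3$-approximation\\ for claw-free vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle whether the trivial approximation factor for hitting induced stars can be improved.
In \textsc{$d$-Claw Vertex Deletion}, one removes a minimum-weight set of vertices from a graph so that no induced $K_{1,d}$ remains.
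Being a hitting set problem with sets of size $d+1$, it has a $(d+1)$-approximation.

For $d=2$ this is \textsc{Cluster Vertex Deletion}, where a series of papers lowered the factor from $3$ to $2$.
For every $d\ge3$, including deletion to claw-free graphs, better constant factors were known only for restricted inputs such as triangle-free graphs.

Our main result is a deterministic polynomial-time $11/3$-approximation for $d=3$ on arbitrary vertex-weighted graphs.

We also give, for every fixed $d\ge4$, a deterministic polynomial-time algorithm whose approximation factor is a constant smaller than $d+1$.
\end{abstract}

\section{Introduction}

Many problems in algorithmic graph theory ask for a cheapest set of vertices whose removal destroys all induced copies of a fixed graph $H$.
The simplest one, in which $H$ is an edge, is \textsc{Vertex Cover}.
If $H$ has $k$ vertices, then the problem is a special case of \textsc{$k$-Hitting Set}, and so it has a $k$-approximation~\cite{Hochbaum,LundY}.
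For \textsc{$k$-Hitting Set} itself, the Unique Games Conjecture rules out every smaller constant factor~\cite{KhotR}.

Br\"ustle, Elbaz, Hatami, Kocer and Ma~\cite{BrustleEHKM} asked for which graphs $H$ the trivial factor $k$ can be beaten.
When all copies of $H$ must be hit, induced or not, they obtained the factor $k-1/2$ for every tree on $k\ge3$ vertices.
For induced copies their results are negative: assuming the Unique Games Conjecture and $\mathsf{NP}\not\subseteq\mathsf{BPP}$, the factor $k$ is optimal whenever $H$ or its complement is $2$-connected.
This applies to most trees, but not to the stars $K_{1,d}$.

The problem for $H=K_{1,d}$ is called \textsc{$d$-Claw Vertex Deletion}~\cite{HsiehLLP}.
The case $d=2$ is \textsc{Cluster Vertex Deletion}, which has a tight $2$-approximation~\cite{AprileDFH}.
The next case, $d=3$, is \textsc{Claw-Free Vertex Deletion}~\cite{BonomoNOSS}.
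Drescher~\cite{Drescher} gave a $2$-approximation for it on triangle-free graphs, and showed that on general graphs factors below $3$ are hard under the Unique Games Conjecture.
To the best of our knowledge, no constant factor below $d+1$ was known on general graphs for any $d\ge3$, even with unit weights; see Table~\ref{tab:results}.

\begin{table}[h!]
\centering\small
\begin{tabular}{llll}
\toprule
Reference & $d$ & input graphs & approx.\ factor\\
\midrule
Hochbaum~\cite{Hochbaum}; Lund and Yannakakis~\cite{LundY} & any & all & $d+1$\\
Kumar, Mishra, Safina Devi, and Saurabh~\cite{KumarMSS} & any & bipartite & $d$\\
Guruswami and Lee~\cite{GuruswamiL} & any & triangle-free & $O(\log d)$\\
Drescher~\cite{Drescher} & $3$ & triangle-free & $2$\\
Aprile, Drescher, Fiorini, and Huynh~\cite{AprileDFH} & $2$ & all & $2$\\
\emph{This paper} & $3$ & all & $11/3$\\
\emph{This paper} & $\ge4$ & all & $d+1-\delta_d$\\
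\bottomrule
\end{tabular}
\caption{Known factors for \textsc{$d$-Claw Vertex Deletion}. Here $\delta_d>0$ depends only on $d$.}
\label{tab:results}
\end{table}

\subsection{Our contributions}

We show that the trivial factor can be beaten in all of these open cases.
Our main result concerns the claw.

\begin{theorem}\label{thm:claw}
Vertex-weighted \textsc{Claw-Free Vertex Deletion} has a deterministic polynomial-time $11/3$-approximation.
\end{theorem}

A second argument gives a much smaller gain, but it works for stars of every size.

\begin{theorem}\label{thm:stars}
For every fixed $d\ge3$, vertex-weighted \textsc{$d$-Claw Vertex Deletion} has a deterministic polynomial-time $(d+1-\delta_d)$-approximation, where $\delta_d=(8d)^{-2d-5}$.
\end{theorem}

Together with the known case $d=2$, this shows that every star with at least two leaves is \emph{induced-approximate-easy} in the terminology of Br\"ustle et al.~\cite{BrustleEHKM}.
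We do not determine the optimal factors: the known lower bound is $d$, and our algorithms do not reach it.

\subsection{Our methodology}

Fix $d\ge3$.
From now on, a \emph{claw} is a vertex set that induces $K_{1,d}$.
A vertex set is \emph{claw-free} if it contains no claw, and it is a \emph{deletion set} if it meets every claw.

Our algorithm has two phases.
The first uses the local-ratio technique~\cite{BarYehudaE} to eliminate small configurations on which every solution is expensive.
The second rounds the natural linear program, which loses less than a factor $d+1$ if large claw-free sets are available.
This scheme is due to Krivelevich~\cite{Krivelevich}, building on work of Aharoni, Holzman and Krivelevich~\cite{AharoniHK}, and Br\"ustle et al.~\cite{BrustleEHKM} applied it to non-induced subgraphs.
We specify the eliminated configurations only by their size and their optimum, as Ghorbani and Mnich~\cite{GhorbaniM} do to obtain bounded colorings in tournaments.
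Namely, an \emph{obstruction} in a graph $G$ is a function $c\colon V(G)\to\mathbb Z_{\ge0}$ such that
\[
 \sum_{v\in V(G)}c(v)=3d+2
 \qquad\text{and}\qquad
 \sum_{v\in F}c(v)\ge3\quad\text{for every deletion set $F$ of $G$.}
\]
We call $G$ \emph{reduced} if it has no obstruction.

The difficulty is to find large claw-free sets in reduced graphs.
For non-induced stars, the first phase bounds the degrees, and a greedy coloring suffices.
For induced stars this fails, since a reduced graph may have large cliques and may have many claws that meet only in their common center.
Our two structural theorems overcome this problem.

\begin{theorem}\label{thm:twelfth}
Let $d=3$. Given a reduced graph $G$ with weights $w\colon V(G)\to\mathbb Q_{\ge0}$, one can compute in deterministic polynomial time a claw-free set of weight at least $w(V(G))/12$.
\end{theorem}

\begin{theorem}\label{thm:fraction}
Let $d\ge3$ be fixed. Given a reduced graph $G$ with weights $w\colon V(G)\to\mathbb Q_{\ge0}$, one can compute in deterministic polynomial time a claw-free set of weight at least $\delta_d\,w(V(G))$.
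\end{theorem}

For Theorem~\ref{thm:twelfth}, we study the closed neighborhood of the center of a claw.
We cover it twice by eleven \emph{safe} sets.
If we keep one safe set and discard the rest of the neighborhood, then no vertex of that set is the center of a surviving claw, whatever is kept elsewhere.
We make such choices at random around the vertices of an independent set, so that each vertex of the graph is affected at most three times.
Random sampling from a maximal independent set is used in a similar way for conflict-free colorings of star-free graphs~\cite{BhyravarapuGKM}.

For Theorem~\ref{thm:fraction} we have no explicit description of neighborhoods.
Instead, we greedily extract heavy neighborhoods so that each vertex has substantial adjacency to at most $d$ of them.
We then shrink each of these sets at most $d$ times, and each step lowers the number of leaves that a claw centered in the set can have there.

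\subsection{Related work}

For \textsc{Cluster Vertex Deletion}, the trivial factor was first improved by You, Wang and Cao~\cite{YouWC}, who obtained $5/2$.
Fiorini, Joret and Schaudt~\cite{FioriniJS} reached $9/4$, and Aprile et al.~\cite{AprileDFH} reached $2$.
In the language of~\cite{AprileDFH}, our obstructions are strongly $(d+2/3)$-good subgraphs.

The lower bound of $d$ follows from the hardness theorem of Br\"ustle et al.\ quoted above, which builds on work of Guruswami and Lee~\cite{GuruswamiL}.
Indeed, after adding a universal vertex of very large weight to a graph, deleting all claws amounts to hitting all independent sets of size $d$.
Hardness on split graphs and exact algorithms on block graphs are studied in~\cite{BonomoNOSS,HsiehLLP}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:reduced} derives the basic properties of reduced graphs, and Section~\ref{sec:three} proves Theorem~\ref{thm:twelfth}.
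Section~\ref{sec:algorithm} presents the approximation algorithm and proves Theorem~\ref{thm:claw}.
Section~\ref{sec:general} treats larger stars and proves Theorems~\ref{thm:fraction} and~\ref{thm:stars}.

\section{The structure of reduced graphs}\label{sec:reduced}

Graphs are finite and simple, and $n$ denotes the number of vertices.
We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex $v$, and $N[P]=\bigcup_{v\in P}N[v]$ for a set $P$.
The claw with center $v$ and leaf set $T$ is denoted by $(v;T)$.
For a function $z$ on the vertices we put $z(S)=\sum_{v\in S}z(v)$, and $\one_S$ is the indicator function of $S$.
The minimum weight of a deletion set of $(G,w)$ is $\opt(G,w)$.

Let $S\subseteq V(G)$.
A deletion set of $G$ restricts to a deletion set of $G[S]$, and a deletion set of $G[S]$ extends to one of $G$ by adding $V(G)\setminus S$.
Hence, whether $c$ is an obstruction depends only on the subgraph induced by its support.
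In particular, induced subgraphs of reduced graphs are reduced, and for fixed $d$ we can search for an obstruction in time $O(n^{3d+2})$.

We call a vertex $u$ a \emph{substitute} for a vertex $a$ if there is a set $P$ of $d$ vertices such that both $P\cup\{u\}$ and $P\cup\{a\}$ are claws.
Every vertex that lies in a claw is a substitute for itself.

\begin{lemma}\label{lem:basic}
Every reduced graph $G$ has the following properties.
\begin{itemize}
\item[\rm(i)] If $C_1,C_2$ are claws and $u\in C_1\cap C_2$, then $(C_1\cup C_2)\setminus\{u\}$ is claw-free.
\item[\rm(ii)] $G$ has no induced $K_{1,d+1}$.
\item[\rm(iii)] No claw contains two distinct substitutes for the same vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout, let $F$ be an arbitrary deletion set.

(i) Suppose that $C_3\subseteq(C_1\cup C_2)\setminus\{u\}$ is a claw, and let
\[
 c=\one_{C_1}+\one_{C_2}+\one_{C_3}-\one_{\{u\}} .
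\]
Then $c\ge0$ and $c(V(G))=3d+2$.
If $u\notin F$, then $c(F)=\sum_{i=1}^3|F\cap C_i|\ge3$.
If $u\in F$, choose $v\in F\cap C_3$.
Then $v\ne u$, $c(u)=1$ and $c(v)\ge2$, so again $c(F)\ge3$.
Thus $c$ is an obstruction, a contradiction.

(ii) Suppose that a set $S$ induces $K_{1,d+1}$, and let $u_1,u_2,u_3$ be three of its leaves.
The sets $C_i=S\setminus\{u_i\}$ are claws, $u_3\in C_1\cap C_2$, and $(C_1\cup C_2)\setminus\{u_3\}=C_3$.
This contradicts (i).

(iii) Suppose that a claw $C$ contains distinct substitutes $u,u'$ for $a$, witnessed by sets $P,P'$. Let
\[
 c=\one_P+\one_{P'}+\one_C+\one_{\{a\}} .
\]
Again $c(V(G))=3d+2$.
If $a\notin F$, then $F$ meets each of $P$, $P'$ and $C$, so $c(F)\ge3$.
If $a\in F$, we use that $c\ge\one_{P\cup\{u\}}+\one_{P'\cup\{u'\}}+\one_{\{a\}}$.
Since $F$ meets all three of these sets, $c(F)\ge3$.
Thus $c$ is an obstruction, a contradiction.
\end{proof}

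The next lemma separates centers from leaves. It is used in the proofs of both structural theorems.

\begin{lemma}\label{lem:split}
Let $(v;U\cup P)$ be a claw in a reduced graph, where $U\cap P=\emptyset$ and $|U|=j$.
Let $X\subseteq N(v)\setminus N[P]$, and let $X'$ be the union of all independent $j$-element subsets of $X$. Then
\begin{itemize}
\item[\rm(i)] every independent subset of $X$ has at most $j$ vertices, and
\item[\rm(ii)] no claw has its center in $X'$ and $j$ of its leaves in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
If $J\subseteq X$ is independent, then $J\cup P$ is an independent subset of $N(v)$ of size $|J|+d-j$.
So (i) follows from Lemma~\ref{lem:basic}(ii).

For (ii), suppose that a claw $C_1$ has center $u\in X'$ and a set $J_1\subseteq X$ of $j$ leaves.
Let $J_2\subseteq X$ be an independent $j$-element set containing $u$.
Then $C_2=(v;J_2\cup P)$ and $C_3=(v;J_1\cup P)$ are claws.
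We have $u\in C_1\cap C_2$ and $C_3\subseteq C_1\cup C_2$.
Moreover $u\notin C_3$, because $u\notin J_1$ and $X$ is disjoint from $P\cup\{v\}$.
This contradicts Lemma~\ref{lem:basic}(i).
\end{proof}

\section{Large claw-free sets in reduced graphs}\label{sec:three}

In this section $d=3$, and $G$ is a reduced graph.

\subsection{Covering a neighborhood by safe sets}

Given a vertex $a$, we call a set $S\subseteq N[a]$ \emph{safe for $a$} if there is no claw $C$ whose center lies in $S$ and which satisfies $C\cap N[a]\subseteq S$.
No condition is placed on the leaves of $C$ outside $N[a]$.

\begin{lemma}\label{lem:eleven}
Let $a$ be the center of a claw.
In polynomial time one can compute a list $S_{a,1},\dots,S_{a,11}$ of sets that are safe for $a$, with repetitions allowed, such that every vertex of $N[a]$ lies in at least two members of the list.
\end{lemma}

\begin{proof}
Fix a claw $(a;T)$ with $T=\{t_1,t_2,t_3\}$.
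Let $W$ be the set of substitutes for $a$ in $N[a]$, and let $R=N[a]\setminus W$.
We have $a\in W$, and hence $T\subseteq R$ by Lemma~\ref{lem:basic}(iii).

\smallskip\noindent\emph{Step 1: the set $W$.}
Every claw with center $v\in N[a]$ has a leaf in $N[a]$.
This is clear if $v=a$. If $v\ne a$ and there were no such leaf, then adding $a$ to the claw would give an induced $K_{1,4}$.
Consequently, a claw $C$ with center in $W$ and $C\cap N[a]\subseteq W$ would contain two substitutes for $a$.
By Lemma~\ref{lem:basic}(iii), $W$ is safe.

\smallskip\noindent\emph{Step 2: claws centered in $R$.}
We claim that
\begin{equation}\label{eq:two}
\text{a claw $C$ with center in $R$ and $C\cap N[a]\subseteq R$ has exactly two leaves in $R$.}
\end{equation}
Let $C=(v;\{x,y,z\})$ be such a claw. By Step~1 it has at least one leaf in $R$.
If $x$ is the only one, then $y,z\notin N[a]$, so $(v;\{a,y,z\})$ is a claw and $x\in W$.
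If all three leaves lie in $R$, then $(a;\{x,y,z\})$ is a claw and $v\in W$.
Both conclusions are false, which proves~\eqref{eq:two}.
In particular, $R$ is claw-free.

\smallskip\noindent\emph{Step 3: a partition of $R$.}
For $u\in R$, the set $N[u]\cap T$ is nonempty because $G$ has no induced $K_{1,4}$, and it differs from $T$ because $R$ is claw-free.
So $R$ is the disjoint union of the six sets
\[
 Q_i=\{u\in R: N[u]\cap T=\{t_i\}\},\qquad
 D_i=\{u\in R: N[u]\cap T=T\setminus\{t_i\}\}\qquad(i=1,2,3).
\]
Note that $t_i\in Q_i$.
Each $Q_i$ is a clique, since two nonadjacent vertices of $Q_i$ together with $T\setminus\{t_i\}$ would be four independent neighbors of $a$.
There is no edge $uv$ with $u\in Q_i$ and $v\in D_i$, since $(v;\{u\}\cup(T\setminus\{t_i\}))$ would then be a claw in $R$.

Let $B_i$ be the set of vertices of $D_i$ that are nonadjacent to some other vertex of $D_i$, and let $A_i=D_i\setminus B_i$.
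Thus $A_i$ is a clique, and each of its vertices is adjacent to all of $B_i$.
We claim that
\begin{equation}\label{eq:safe}
\text{$Q_i\cup Y$ is safe if $Y$ is a clique contained in $D_i$, or if $Y=B_i$.}
\end{equation}
Suppose that a claw $C$ shows $Q_i\cup Y$ to be unsafe.
By~\eqref{eq:two}, its center and two of its leaves form an induced path in $Q_i\cup Y$.
As $Q_i$ is a clique with no edges to $Y$, this path lies in $Y$.
That is impossible if $Y$ is a clique.
If $Y=B_i$, apply Lemma~\ref{lem:split} to the claw $(a;T)$ with $P=\{t_i\}$, $j=2$ and $X=D_i$.
Then $X'=B_i$, and $C$ contradicts part~(ii) of that lemma.
This proves~\eqref{eq:safe}.

\smallskip\noindent\emph{Step 4: the list.}
Suppose first that at most one of $D_1,D_2,D_3$ is nonempty, say $D_2=D_3=\emptyset$.
Then the five safe sets $W$, $Q_1\cup A_1$, $Q_1\cup B_1$, $Q_2$ and $Q_3$ cover $N[a]$.
We list each of them twice and add the empty set.

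Now suppose that at least two of $D_1,D_2,D_3$ are nonempty.
For each $i$, choose $h\ne i$ and a vertex $y_i\in D_h$, and let $k$ be the third index.
Then $y_i$ is adjacent to $t_i$ and $t_k$.
Consider two distinct nonadjacent vertices $x,x'\in D_i$.
If $y_i$ is adjacent to both, then $(y_i;\{x,x',t_i\})$ is a claw in $R$.
If $y_i$ is adjacent to neither, then $(t_k;\{x,x',y_i\})$ is a claw in $R$.
So $y_i$ is adjacent to exactly one of them.
It follows that $B_i\cap N(y_i)$ and $B_i\setminus N(y_i)$ are cliques.
By~\eqref{eq:safe}, the three sets
\[
 Q_i\cup A_i\cup(B_i\cap N(y_i)),\qquad
 Q_i\cup A_i\cup(B_i\setminus N(y_i)),\qquad
 Q_i\cup B_i
\]
are safe, and every vertex of $Q_i\cup D_i$ lies in at least two of them.
We list these sets for $i=1,2,3$, followed by two copies of $W$.

All sets in this proof can be computed after enumerating the $O(n^4)$ claws of $G$.
\end{proof}

\subsection{Combining the neighborhoods}

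\begin{reA}
Let $d=3$. Given a reduced graph $G$ with weights $w\colon V(G)\to\mathbb Q_{\ge0}$, one can compute in deterministic polynomial time a claw-free set of weight at least $w(V(G))/12$.
\end{reA}

\begin{proof}
Let $I$ be a maximal independent set in the subgraph induced by all centers of claws of $G$.
For a vertex $v$, put $I(v)=I\cap N[v]$.
Then $|I(v)|\le3$ by Lemma~\ref{lem:basic}(ii), and $I(v)\ne\emptyset$ whenever $v$ is the center of a claw.

For each $a\in I$, compute the list from Lemma~\ref{lem:eleven} and choose a label $\ell(a)\in\{1,\dots,24\}$ uniformly and independently at random.
Call $a$ \emph{active} if $\ell(a)\le11$.
Let $S$ consist of all vertices $v$ with $I(v)=\emptyset$, together with all vertices $v$ such that
\begin{itemize}
\item at least one vertex of $I(v)$ is active, and
\item $v\in S_{a,\ell(a)}$ for every active $a\in I(v)$.
\end{itemize}

Suppose that $S$ contains a claw $C$ with center $v$.
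As $I(v)\ne\emptyset$, there is an active $a\in I(v)$.
Every $u\in C\cap N[a]$ satisfies $u\in S$ and $a\in I(u)$, and therefore $u\in S_{a,\ell(a)}$.
This includes $u=v$, so it contradicts the safety of $S_{a,\ell(a)}$.
Hence $S$ is always claw-free.

Let $v$ be a vertex and put $f=|I(v)|$.
If $f=0$, then $v\in S$.
Otherwise, for each $a\in I(v)$, thirteen labels make $a$ inactive, and at least two further labels select a set containing $v$.
Thus
\[
 \Pr[v\in S]\ \ge\ \frac{15^f-13^f}{24^f} .
\]
For $f=1,2,3$ the right-hand side equals $2/24$, $56/576$ and $1178/13824$, respectively.
Each of these is at least $1/12$, so $\mathbb E[w(S)]\ge w(V(G))/12$.

The event $v\in S$ depends on at most three labels.
We can therefore compute the expectation of $w(S)$ conditioned on any partial labeling in polynomial time.
Fixing the labels one at a time without decreasing this expectation gives the deterministic algorithm.
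\end{proof}

\section{A deterministic approximation algorithm for claw deletion}\label{sec:algorithm}

In this section $d\ge3$ is arbitrary and fixed.
A \emph{$\rho$-selector} is a deterministic polynomial-time algorithm that finds, in every reduced graph with nonnegative rational weights, a claw-free set with at least a $\rho$-fraction of the total weight.
We assume that a $\rho$-selector is available for some $\rho$ with
\begin{equation}\label{eq:rho}
 0<\rho\le\frac1{3(d+1)} ,
\end{equation}
and we put $\alpha=(d+1)(1-\rho)$. Note that $\alpha\ge d+2/3$.

\subsection{Algorithm description}

We use the linear relaxation
\begin{equation}\label{eq:lp}
 \min\Big\{\sum_{v\in V(G)}w(v)x_v \;:\; x\ge0,\ \ \sum_{v\in C}x_v\ge1\text{ for every claw }C\Big\}.
\end{equation}
The following lemma is a variant of the rounding theorem for colorable hypergraphs~\cite{AharoniHK,Krivelevich}.
We include a proof because we have a selector rather than a coloring.

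\begin{lemma}\label{lem:round}
Given a reduced weighted graph $(G,w)$, one can compute in deterministic polynomial time a deletion set of weight at most $\alpha\cdot\opt(G,w)$.
\end{lemma}

\begin{proof}
Let $x$ be an optimal solution of~\eqref{eq:lp}, and put $r=d+1$.
For $\theta\in(0,1/r]$ let $\theta'=(1-\theta)/d$, so that $\theta\le1/r\le\theta'$.
Write $V_t=\{v:x_v\ge t\}$.
Let $S_\theta$ be the output of the selector on the reduced graph $G[V_\theta\setminus V_{\theta'}]$, and define
\[
 F_\theta=V_\theta\setminus S_\theta .
\]
Suppose that a claw $C$ avoids $F_\theta$.
Then $x_v<\theta'$ for all $v\in C$.
Since $C\not\subseteq S_\theta$, some $v\in C$ even has $x_v<\theta$.
Hence $\sum_{v\in C}x_v<\theta+d\theta'=1$, a contradiction.
So $F_\theta$ is a deletion set, and
\[
 w(F_\theta)\ \le\ w(V_\theta)-\rho\big(w(V_\theta)-w(V_{\theta'})\big)
 \ =\ (1-\rho)\,w(V_\theta)+\rho\,w(V_{\theta'}) .
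\]

Choose $\theta$ uniformly from $(0,1/r]$.
Then $\theta'$ is uniform on $[1/r,1/d)$, an interval of length $1/(dr)$.
In the expectation of the last expression, the coefficient of $w(v)$ is
\[
 \kappa_v=(1-\rho)\Pr[\theta\le x_v]+\rho\Pr[\theta'\le x_v] .
\]
If $x_v\le1/r$, then $\kappa_v=(1-\rho)rx_v=\alpha x_v$.
If $x_v>1/r$, then $\rho d\le1-\rho$ gives
\[
 \kappa_v\le(1-\rho)+\rho d\,(rx_v-1)\le(1-\rho)rx_v=\alpha x_v .
\]
Thus some $\theta$ satisfies $w(F_\theta)\le\alpha\sum_vw(v)x_v\le\alpha\cdot\opt(G,w)$.

The pair $(V_\theta,V_{\theta'})$ can change only when $\theta$ passes one of the values $x_v$ or $1-dx_v$.
So there are $O(n)$ such pairs. We try all of them and return the lightest set $F_\theta$.
\end{proof}

Algorithm~\ref{alg:main} lowers the weights along obstructions until the vertices of positive weight induce a reduced graph, and then applies Lemma~\ref{lem:round}.

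\begin{algorithm}[h!]
\caption{Local ratio and rounding for \textsc{$d$-Claw Vertex Deletion}}
\label{alg:main}
\begin{algorithmic}[1]
\Require A graph $G$ with weights $w\colon V(G)\to\mathbb Q_{\ge0}$.
\Ensure A deletion set of weight at most $\alpha\cdot\opt(G,w)$.
\State $\widetilde w\gets w$ and $F_0\gets\{v:\widetilde w(v)=0\}$.
\While{$G-F_0$ has an obstruction $c$ (extended by zero to $F_0$)}
 \State $\lambda\gets\min\{\widetilde w(v)/c(v):c(v)>0\}$.
 \State $\widetilde w\gets\widetilde w-\lambda c$ and $F_0\gets\{v:\widetilde w(v)=0\}$.
\EndWhile
\State Compute a deletion set $F_1$ of $(G-F_0,\widetilde w)$ by Lemma~\ref{lem:round}.
\State \Return $F_0\cup F_1$.
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm analysis}

\begin{proposition}\label{prop:main}
Given a $\rho$-selector with $\rho$ as in~\eqref{eq:rho}, Algorithm~\ref{alg:main} is a deterministic polynomial-time $(d+1)(1-\rho)$-approximation for \textsc{$d$-Claw Vertex Deletion}.
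\end{proposition}

\begin{proof}
The weights $\widetilde w$ stay nonnegative, and each iteration adds a vertex to $F_0$.
Hence there are at most $n$ iterations, each of which examines $O(n^{3d+2})$ functions $c$.
An iteration multiplies the common denominator of the weights by at most $3d+2$, so all numbers have polynomial length.
After the loop, $G-F_0$ is reduced, and Lemma~\ref{lem:round} applies.
The output $F=F_0\cup F_1$ is a deletion set of $G$.

Let $c_1,\dots,c_m$ be the obstructions used, with multipliers $\lambda_1,\dots,\lambda_m$, and let $\widetilde w$ denote the final weights.
Then $w=\widetilde w+\sum_i\lambda_ic_i$.
Let $F^\star$ be an optimal deletion set of $(G,w)$.
Each $c_i$ is an obstruction in $G$, so
\[
 c_i(F)\le3d+2\le\big(d+\tfrac23\big)\,c_i(F^\star)\le\alpha\,c_i(F^\star) .
\]
Since $\widetilde w$ vanishes on $F_0$ and $F^\star\setminus F_0$ is a deletion set of $G-F_0$, we also have
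\[
 \widetilde w(F)=\widetilde w(F_1)\le\alpha\cdot\opt(G-F_0,\widetilde w)\le\alpha\,\widetilde w(F^\star) .
\]
Adding these inequalities with coefficients $\lambda_i$ and $1$ yields $w(F)\le\alpha\,w(F^\star)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:claw}]
For $d=3$, Theorem~\ref{thm:twelfth} provides a $\rho$-selector with $\rho=1/12$, which satisfies~\eqref{eq:rho}.
Proposition~\ref{prop:main} gives the factor $4\cdot\frac{11}{12}=\frac{11}{3}$.
\end{proof}

\section{Extending the algorithm to larger stars}\label{sec:general}

It remains to construct a selector for every fixed $d\ge3$.
Let $(G,w)$ be a reduced weighted graph.
After discarding the vertices of weight zero, we may assume that all weights are positive.
Put
\[
 \eta=(8d)^{-d-1}\qquad\text{and}\qquad\gamma=\eta/d^2 .
\]
A vertex $u$ is \emph{dense to} a nonempty set $Z$ if $w(N(u)\cap Z)>d\gamma\,w(Z)$.
Let $L(Z)$ be the set of vertices outside $Z$ that are not dense to $Z$.

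\begin{lemma}\label{lem:cells}
In polynomial time one can compute pairwise disjoint nonempty sets $Z_1,\dots,Z_m$ such that
\begin{itemize}
\item[\rm(i)] each $Z_i$ is contained in the closed neighborhood of a vertex,
\item[\rm(ii)] $\sum_iw(Z_i)\ge\frac\gamma2\,w(V(G))$, and
\item[\rm(iii)] every vertex of $G$ is dense to at most $d$ of the sets $Z_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $H_1=V(G)$.
As long as $H_i\ne\emptyset$, choose $a_i\in H_i$ maximizing $w(N[a_i]\cap H_i)$, and put
\begin{align*}
 Z_i&=N[a_i]\cap H_i,\\
 E_i&=\{u\in H_i\setminus Z_i: w(N(u)\cap Z_i)>\gamma\,w(Z_i)\},\\
 H_{i+1}&=H_i\setminus(Z_i\cup E_i).
\end{align*}
Property (i) holds by construction.

The choice of $a_i$ gives $w(N(z)\cap E_i)\le w(Z_i)$ for every $z\in Z_i$.
Counting the edges between $E_i$ and $Z_i$ with weights, we obtain
\[
 \gamma\,w(Z_i)\,w(E_i)\le\sum_{u\in E_i}w(u)\,w(N(u)\cap Z_i)
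 =\sum_{z\in Z_i}w(z)\,w(N(z)\cap E_i)\le w(Z_i)^2 .
\]
Hence $w(Z_i\cup E_i)\le2w(Z_i)/\gamma$.
The sets $Z_i\cup E_i$ partition $V(G)$, so (ii) follows.

For (iii), suppose that $u$ is dense to $Z_{i_0},\dots,Z_{i_d}$, where $i_0<\dots<i_d$.
We choose pairwise nonadjacent vertices $u_s\in N(u)\cap Z_{i_s}$ in the order $s=d,d-1,\dots,0$.
When $u_s$ is to be chosen, at most $d$ vertices have been chosen before, and they all lie in $H_{i_s+1}$.
Their neighbors in $Z_{i_s}$ therefore have total weight at most $d\gamma\,w(Z_{i_s})$.
This is less than $w(N(u)\cap Z_{i_s})$, so a suitable $u_s$ exists.
Then $u,u_0,\dots,u_d$ induce $K_{1,d+1}$, contrary to Lemma~\ref{lem:basic}(ii).
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $Z$ be a nonempty subset of the closed neighborhood of a vertex.
In polynomial time one can compute a set $Y\subseteq Z$ with $w(Y)\ge\eta\,w(Z)$ such that no claw has its center in $Y$ and all its leaves in $Y\cup L(Z)$.
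\end{lemma}

\begin{proof}
Scale the weights so that $w(Z)=1$.
For $Y\subseteq Z$, a \emph{$Y$-claw} is a claw with its center in $Y$ and all its leaves in $Y\cup L(Z)$.

Suppose that some $z\in Z$ has $w(z)\ge\eta$.
Since $\eta>d\gamma$, every neighbor of $z$ is dense to $Z$, and we can take $Y=\{z\}$.
So assume that $w(z)<\eta$ for all $z\in Z$.

We construct sets $Z=Y_0\supseteq Y_1\supseteq\cdots$ while maintaining the invariant
\begin{equation}\label{eq:inv}
 s\le d,\qquad w(Y_s)\ge(8d)^{-s},\qquad
 \text{every $Y_s$-claw has at most $d-s$ leaves in $Y_s$.}
\end{equation}
It holds for $s=0$, and it implies $w(Y_s)\ge8d\eta$.

Given $Y_s$, let $M$ be the set of centers of $Y_s$-claws.
If $w(M)\le w(Y_s)/2$, we stop and return $Y=Y_s\setminus M$.
This set has weight at least $\eta$, and there is no $Y$-claw because every $Y$-claw would be a $Y_s$-claw.

Suppose instead that $w(M)>w(Y_s)/2$.
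As $M$ lies in a closed neighborhood, a maximal independent subset of $M$ has at most $d$ vertices, by Lemma~\ref{lem:basic}(ii).
The closed neighborhoods of these vertices cover $M$, so some $v\in M$ satisfies $w(N[v]\cap Y_s)\ge w(Y_s)/(2d)$.
Choose a $Y_s$-claw $(v;U\cup P)$ with $U\subseteq Y_s$ and $P\subseteq L(Z)$.
Put $j=|U|$, so that $j\le d-s$, and let
\[
 X=(N(v)\cap Y_s)\setminus N[P] .
\]
The set $P$ is disjoint from $Z$, and each of its at most $d$ vertices has neighbors of total weight at most $d\gamma$ in $Z$.
Using $w(v)<\eta$, $d^2\gamma=\eta$ and $w(Y_s)\ge8d\eta$, we get
\[
 w(X)\ \ge\ \frac{w(Y_s)}{2d}-w(v)-d^2\gamma\ \ge\ \frac{w(Y_s)}{2d}-2\eta\ \ge\ \frac{w(Y_s)}{4d} .
\]
In particular $X\ne\emptyset$.
By Lemma~\ref{lem:split}(i) we have $j\ge1$, and hence $s+1\le d$.

Let $X'$ be the union of all independent $j$-element subsets of $X$, and let $Y_{s+1}$ be the heavier of $X'$ and $X\setminus X'$.
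Then $w(Y_{s+1})\ge w(Y_s)/(8d)$.
No $Y_{s+1}$-claw has $j$ or more leaves in $Y_{s+1}$.
For $Y_{s+1}=X'$ this is Lemma~\ref{lem:split}(ii), and $X\setminus X'$ contains no independent $j$-element set at all.
Since $j-1\le d-(s+1)$, the invariant~\eqref{eq:inv} holds for $s+1$.

The invariant includes $s\le d$, so the construction stops after at most $d$ shrinking steps.
For fixed $d$, each step takes polynomial time.
\end{proof}

\begin{reB}
Let $d\ge3$ be fixed. Given a reduced graph $G$ with weights $w\colon V(G)\to\mathbb Q_{\ge0}$, one can compute in deterministic polynomial time a claw-free set of weight at least $(8d)^{-2d-5}\,w(V(G))$.
\end{reB}

\begin{proof}
Compute $Z_1,\dots,Z_m$ by Lemma~\ref{lem:cells}, and subsets $Y_i\subseteq Z_i$ by Lemma~\ref{lem:shrink}.
Make each index $i$ \emph{active} independently with probability $1/(d+1)$.
Put a vertex $u\in Y_i$ into $S$ if $i$ is active and there is no active $i'\ne i$ such that $u$ is dense to $Z_{i'}$.
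Vertices outside $\bigcup_iY_i$ are not put into $S$.

For every active $i$ we have $S\subseteq Y_i\cup L(Z_i)$.
The center of a claw in $S$ would lie in $Y_i$ for some active $i$, contrary to the choice of $Y_i$.
So $S$ is claw-free.

By Lemma~\ref{lem:cells}(iii), each vertex of $\bigcup_iY_i$ belongs to $S$ with probability at least
\[
 \frac1{d+1}\Big(1-\frac1{d+1}\Big)^d\ \ge\ \frac1{3(d+1)} .
\]
Therefore
\[
 \mathbb E[w(S)]\ \ge\ \frac{\eta\gamma}{6(d+1)}\,w(V(G))
 \ =\ \frac{\eta^2}{6d^2(d+1)}\,w(V(G))\ \ge\ (8d)^{-2d-5}\,w(V(G)) .
\]
Membership of a vertex in $S$ depends on at most $d+1$ random choices.
We can thus derandomize by conditional expectations, as in the proof of Theorem~\ref{thm:twelfth}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:stars}]
Theorem~\ref{thm:fraction} provides a $\delta_d$-selector, and $\rho=\delta_d$ satisfies~\eqref{eq:rho}.
Proposition~\ref{prop:main} gives the factor $(d+1)(1-\delta_d)\le d+1-\delta_d$.
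\end{proof}

\section{Concluding remarks}

We have shown that, for every $d\ge3$, induced copies of $K_{1,d}$ can be hit within a constant factor smaller than $d+1$, on all graphs and with arbitrary nonnegative weights.
For claws the factor is $11/3$.

\paragraph{Remarks.}
\textbf{1.}
The first phase of the algorithm is needed, and it must exclude more than $K_{1,d+1}$.
Consider the graph on $\{1,\dots,m\}^d$ in which two points are adjacent if they differ in exactly one coordinate.
Every neighborhood is a union of $d$ cliques, so there is no induced $K_{1,d+1}$.
If $S$ is claw-free, then each point of $S$ is the only point of $S$ on one of the $d$ axis-parallel lines through it.
Hence $|S|\le dm^{d-1}$, which is a vanishing fraction of all vertices as $m$ grows.
The constant vector $1/(d+1)$ is feasible for~\eqref{eq:lp}, so on these graphs the integrality gap tends to $d+1$.

\textbf{2.}
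For $d=3$, our analyses of the two phases both give exactly $11/3$.
A better factor from the same scheme therefore requires improving both of them.

\paragraph{Open questions.}
Does \textsc{Claw-Free Vertex Deletion} have a $3$-approximation, and more generally, does \textsc{$d$-Claw Vertex Deletion} have a $d$-approximation?
It would already be interesting to replace $\delta_d$ by a constant independent of $d$.
Finally, the only trees other than stars whose complements are not $2$-connected are the stars with one edge subdivided once.
Deciding whether the trivial factor can be beaten for them would complete the classification of induced-approximate-easy trees.

\end{document}
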